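\documentclass{amsart}
\usepackage{amssymb,latexsym}
\title{A short computation of the K-theory of Boutet de Monvel's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\newcommand{\bdm}{Boutet de Monvel}
\newcommand{\cst}{C$^{*}$}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\cqd}{\hfill$\Box$\medskip}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\bx}{\partial X}
\newcommand{\ix}{\dot X}
\newcommand{\sx}{S^{*}X}
\newcommand{\six}{S^{*}\dot X}
\newcommand{\bix}{B^{*}\dot X}
\newcommand{\tix}{T^{*}\dot X}
\newcommand{\cosx}{C_{0}(\six)}
\newcommand{\cotx}{C_{0}(\tix)}
\newcommand{\as}{{\mathcal A}}
\newcommand{\ac}{{\mathfrak A}}
\newcommand{\kc}{{\mathfrak K}}
\newcommand{\wc}{{\mathfrak W}}
\newcommand{\h}{{\mathfrak H}}

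\begin{document}

\begin{abstract}
Let $\ac$ be the \cst-algebra generated by the operators of order and class zero in \bdm's calculus on a compact connected
manifold $X$ with nonempty boundary, and let $\kc$ be the compact operators. We give a short proof of the formula
$K_i(\ac/\kc)\simeq K_i(C(X))\oplus K_{1-i}(\cotx)$, $i=0,1$, found by Melo, Nest and Schrohe and freed from a torsion
hypothesis by Melo, Schick and Schrohe. Evaluating the principal symbol along a unit covector field retracts $\ac/\kc$ onto
$C(X)$. The kernel of this retraction has a commutative ideal whose suspension is $\cotx$, and the quotient by that ideal has
no K-theory. The argument uses no mapping cones, diagram chases or index theorem. Combined with the Atiyah--Singer theorem,
it also gives the K-groups of $\ac$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{The algebra}
Throughout, $X$ is a compact connected manifold of dimension $n$, with interior $\ix$ and boundary $\bx\neq\emptyset$,
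contained in a closed connected $n$-manifold $\Omega$. We fix a collar, with normal coordinate $x_n$, and a Riemannian
metric which is a product on the collar. The unit sphere and closed unit ball bundles of a cotangent bundle are written
$S^*$ and $B^*$, and we put $Y=S^*\bx$. Functions on $\sx$ are extended to nonzero covectors by homogeneity of degree zero.

Let $\as$ be the $*$-algebra of polyhomogeneous operators of order and class zero in \bdm's calculus \cite{B,G,RS},
\[
A=\begin{pmatrix}P_++G&K\\T&S\end{pmatrix}\quad\text{on}\quad\h=L^2(X)\oplus H^{-1/2}(\bx),
\]
with orders counted as in \cite{G,MNS}. The entries $G$, $K$, $T$ are singular Green, Poisson and trace operators, $S$ is
pseudodifferential on $\bx$, and $P_+$ is the compression to $X$ of a pseudodifferential operator $P$ on $\Omega$ whose
symbol $\sum p_j$ satisfies the transmission condition
\begin{equation}\label{tp}
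\partial_x^\beta\partial_\xi^\alpha p_j(x',0,0,1)=(-1)^{j-|\alpha|}\,\partial_x^\beta\partial_\xi^\alpha p_j(x',0,0,-1)
\quad\text{for all }j,\alpha,\beta.
\end{equation}
We write $\kc$ for the compact operators on any Hilbert space. The norm closure $\ac$ of $\as$ contains $\kc$, since $\as$
contains the operators with smooth kernel. We set $\Sigma=\ac/\kc$.

\subsection{The two symbols}\label{facts}
Let $H=L^2(\re_+)\oplus\co$. For a bounded function $\varphi$ on $\re$, let $\varphi(D)_+$ be the compression of the Fourier
multiplier $\varphi(D)$ to $L^2(\re_+)$; its norm is at most $\sup|\varphi|$. Each $A\in\as$ has a principal symbol
$\sigma(A)\in C(\sx)$, which is that of $P$, and a boundary symbol $\gamma(A)\in C(Y,{\mathfrak L}(H))$. We need three
classical facts about them, see \cite{B,G,RS}.

\smallskip
(S1) {\em The maps $\sigma$ and $\gamma$ are $*$-homomorphisms, and the norm of $A$ modulo $\kc$ equals
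$\max\{\|\sigma(A)\|,\|\gamma(A)\|\}$} (\cite{RS}, 2.3.4.4, Theorem 1). Both symbols are therefore defined on $\Sigma$, and
$(\sigma,\gamma)$ is injective there.

\smallskip
(S2) {\em For $y=(x',\xi')\in Y$ put $a_y(\tau)=\sigma(A)(x',0,\xi',\tau)$. Then $\gamma(A)(y)$ differs from
$a_y(D)_+\oplus0$ by a compact operator, and equals it if $A=P_+\oplus0$.} This is part of the definition of $\gamma$.

\smallskip
(S3) {\em Every $f\in C^\infty(Y)$ is the principal symbol of some $S$, and there is a Poisson operator of order zero whose
boundary symbol at each point of $Y$ is $\co\ni c\mapsto ce^{-t}\in L^2(\re_+)$.} Harmonic extension from $\bx$ is such an
operator.

\smallskip
For $f\in C^\infty(X)$, the multiplication operator $f\oplus f|_{\bx}$ has principal symbol $f$ and boundary symbol
$f|_{\bx}\cdot1$. By (S1), passing to its class defines a $*$-homomorphism $m:C(X)\to\Sigma$. Evaluation at the inner
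conormal defines another one,
\[
\lambda:\Sigma\to C(\bx),\qquad\lambda(a)(x')=\sigma(a)(x',0,0,1),
\]
and $\lambda\circ m$ is the restriction map $r:C(X)\to C(\bx)$. (If $n=1$, then $Y$ is empty and all statements about
$\gamma$ are vacuous.)

\subsection{Statement of results}
Our aim is a short proof of the isomorphism
\begin{equation}\label{main}
K_i(\ac/\kc)\simeq K_i(C(X))\oplus K_{1-i}(\cotx),\qquad i=0,1,
\end{equation}
with no assumption on torsion. This is Theorem~\ref{kth}, which also exhibits the two summands.

Section~\ref{seq} contains the analysis. Theorem~\ref{symb} there says that $\ker\lambda$ is an extension of $C(Y,\wc_0)$ by
$\cosx$, where $\wc_0$ is the codimension one ideal of the Toeplitz algebra which appears in Cuntz's proof of Bott
periodicity.

In Section~\ref{kt} we evaluate $\sigma$ along a section $v$ of $\sx$. This splits off $C(X)$ from $\Sigma$ and leaves an
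ideal $J$. The functions on $U=\six\setminus v(\ix)$ form an ideal of $J$, and $U\times(0,1)$ is homeomorphic to $\tix$. So
\eqref{main} amounts to the vanishing of $K_*(J/C_0(U))$. That would be immediate from Theorem~\ref{symb} if $v$ were the
inner conormal along $\bx$, which the Euler characteristic forbids in general. But the K-theory of the kernel of a
retraction does not depend on which retraction is taken, and this lets us trade $v$ for the conormal over the boundary.

In Section~\ref{ind} we deduce that $K_0(\ac)\simeq K_0(\ac/\kc)$ and $K_1(\ac)\simeq K_1(C(X))\oplus\ker\chi$, where
$\chi:K_0(\cotx)\to\z$ is the topological index.

Besides (S1)--(S3), we use Coburn's description of the Toeplitz algebra and the basic properties of K-theory, as in
\cite{RLL}. The Atiyah--Singer theorem enters only in Section~\ref{ind}.

\subsection{Related results}
The results are known; only the proof is new. Melo, Nest and Schrohe \cite{MNS} determined $K_i(\ac/\kc)$ up to a group
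extension (their Theorem 3). They obtained \eqref{main} when $K_*(C(\bx))$ is torsion free (Corollary 12) and, through \bdm's
index theorem, for $i=1$ (Theorem 4). They also found the K-groups of $\ac$ (Proposition 13 and Corollary 20). We recover all
of these statements, and use no result of \cite{MNS} or of its sequels.

Melo, Schick and Schrohe \cite{MSS} proved \eqref{main} in general. They apply the mapping cone functor to a morphism of
extensions, chase the resulting grid, and reach $\tix$ through two more cones and the five lemma. Their later work
\cite{MSSf}, surveyed in \cite{MSSs}, adds Mayer--Vietoris sequences to replace $\Sigma$ by a commutative subalgebra. Both
papers import the kernel and the image of $\gamma$ from \cite{MNS}. Mapping cones also underlie the groupoid version of
Debord and Skandalis \cite{DS} and the recent extension to partial group actions by Ewert, Savin and Schrohe \cite{ESS}. They
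have the advantage of applying to families, where $v$ need not exist.

Several of our ingredients come from these papers. Theorem~\ref{symb} is a form of Theorems 1 and 2 of \cite{MNS}, where the
role of $\wc_0$ was discovered. The section $v$ is used in \cite{MNS,MSS} to split the K-theory of $\six$, and in \cite{MNS}
to show that $m_*$ is injective. Section~\ref{ind} follows the reduction to the Atiyah--Singer theorem in \cite{MSS}.

The simplification lies in two places. First, splitting $\Sigma$ itself at the outset, and then changing the retraction,
replaces the cones and the diagram chases. Second, the proof of Theorem~\ref{symb} replaces Sections 2 and 3 of \cite{MNS}.
The kernel is found by a closed range argument (of the kind used in \cite{MSSf} for the commutative subalgebra), with no norm
estimate modulo interior operators. The image is found by lifting one generator, with no local construction of trace or
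Poisson symbols.

\section{The symbol sequence}\label{seq}

The function $z(\tau)=(1-i\tau)/(1+i\tau)$ identifies $\re\cup\{\infty\}$ with the unit circle, and $z(\infty)=-1$. The
Laguerre functions $\ell_j$, $j\geq0$, with Fourier transforms $\sqrt2\,z^j/(1+i\tau)$, form an orthonormal basis of
$L^2(\re_+)$. We have $\ell_0=\sqrt2\,e^{-t}$ and $z(D)_+\ell_j=\ell_{j+1}$. Hence
\[
V=\begin{pmatrix}z(D)_+&\ell_0\\0&0\end{pmatrix}
\]
is the unilateral shift of $H$ for the basis $(0,1),(\ell_0,0),(\ell_1,0),\dots$

By Coburn's theorem \cite{Co}, the \cst-algebra $\wc$ generated by $V$ contains $\kc$, and there is an isomorphism
$\wc/\kc\simeq C(\re\cup\{\infty\})$ taking $V$ to $z$. We call the image of an element of $\wc$ its Toeplitz symbol. For
$\varphi\in C(\re\cup\{\infty\})$, the operator $\varphi(D)_+\oplus0$ belongs to $\wc$ and has Toeplitz symbol $\varphi$. This
is clear for $\varphi=z^j$, $j\geq0$, and follows in general by taking adjoints, sums and limits.

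Let $\wc_0$ be the ideal of those elements whose Toeplitz symbol vanishes at $\infty$. It is generated, as a \cst-algebra, by
$1+V$: indeed $1+V\in\wc_0$, and $C^*(1+V)+\co1=\wc$.

The next lemma is a standard form of Bott periodicity \cite{At,Cu}. We include the derivation.

\begin{lem}\label{toep}
$K_*(C_0(Z,\wc_0))=0$ for every locally compact Hausdorff space $Z$.
\end{lem}
\pf It suffices to show that both connecting maps of
\[
0\to C_0(Z,\kc)\to C_0(Z,\wc_0)\to C_0(Z\times\re)\to0
\]
are bijective. Let $Z$ be compact and let $q$ be a projection in $M_k(C(Z))$. The Bott isomorphism
$K_0(C(Z))\to K_1(C_0(Z\times\re))$ sends $[q]$ to the class of the unitary $1-q\otimes(1+z)$. This unitary lifts to the
isometry $1-q\otimes(1+V)$, whose index is $-[q\otimes(1-VV^*)]$. As $1-VV^*$ has rank one, the index map is minus the inverse
of the Bott map. By naturality and one-point compactification, this holds for all $Z$. The exponential map is the index map
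for $Z\times\re$. \cqd

\begin{thm}\label{symb}
Let $I=\ker\lambda\cap\ker\gamma\subset\Sigma$. Then $\sigma$ maps $I$ isomorphically onto $\cosx$, and $\gamma$ induces an
isomorphism $\ker\lambda/I\simeq C(Y,\wc_0)$.
\end{thm}
\pf By \eqref{tp}, (S2) and continuity, every $a\in\Sigma$ has the following two properties. First, $\sigma(a)$ takes the
value $\lambda(a)(x')$ at both conormals $\pm dx_n$ over $x'\in\bx$. Second, $\gamma(a)(x',\xi')$ lies in $\wc$ and has Toeplitz
symbol $\tau\mapsto\sigma(a)(x',0,\xi',\tau)$, whose value at $\infty$ is $\lambda(a)(x')$. Every unit covector over $\bx$ is a
conormal or a positive multiple of some $(\xi',\tau)$. Therefore
\[
\sigma(I)\subset\cosx\qquad\text{and}\qquad\gamma(\ker\lambda)\subset C(Y,\wc_0).
\]
By (S1), $\sigma$ is injective on $I$. The two images are \cst-algebras, so it remains to find generators in them.

Let $h\in C^\infty(\sx)$ vanish near the conormals over $\bx$. Extend $h$ to $S^*\Omega$ and quantize it by a partition of
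unity. All terms of the symbol of the resulting operator $P_h$ vanish near those conormals, so \eqref{tp} holds trivially,
and the class of $(P_h)_+\oplus0$ lies in $\ker\lambda$. If $h\in C_c^\infty(\six)$, this class lies in $I$ by (S2). Hence
$\sigma(I)=\cosx$.

Now let $f\in C^\infty(Y)$ and $\varphi\in C_c^\infty(\re)$, and take for $h$ the function
$f(x',\xi'/|\xi'|)\,\varphi(\xi_n/|\xi'|)$ times a cutoff in $x_n$ which equals one near $\bx$. By (S2),
$f\otimes(\varphi(D)_+\oplus0)$ belongs to $\gamma(\ker\lambda)$. We may let $\varphi$ tend uniformly to $1+z\in C_0(\re)$. With
$S$ and the Poisson operator $K$ as in (S3), we then add the boundary symbol of
$\left(\begin{smallmatrix}0&\sqrt2KS\\0&S\end{smallmatrix}\right)$, and find that $\gamma(\ker\lambda)$ contains
\[
\begin{pmatrix}f\,(1+z)(D)_+&f\ell_0\\0&f\end{pmatrix}=f\otimes(1+V).
\]
These elements generate $C(Y,\wc_0)$. \cqd

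We write $\iota:\cosx\to\Sigma$ for the inverse of $\sigma|_I$, and use it to identify $\cosx$ with $I$.

\section{K-Theory}\label{kt}

We begin with two topological facts, the first of which is well known.

\begin{pro}\label{sect}
The bundle $\pi:\sx\to X$ has a continuous section $v$.
\end{pro}
\pf For $n=1$, $X$ is an interval. For $n\geq2$, the diffeomorphisms of $\Omega$ act transitively on $k$-tuples of distinct
points, for every $k$. So there is a Morse function on $\Omega$ with all its critical points in the nonempty open set
$\Omega\setminus X$. Normalize its differential. \cqd

Fix $v$, put $U=\six\setminus v(\ix)$, and let $j:C_0(U)\to\cosx$ be extension by zero. Identify $\tix$ with the open ball
bundle, and let $\delta:K_i(\cosx)\to K_{1-i}(\cotx)$ be the connecting map of
\begin{equation}\label{ball}
0\to\cotx\to C_0(\bix)\to\cosx\to0.
\end{equation}

\begin{lem}\label{chord}
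$\delta j_*:K_i(C_0(U))\to K_{1-i}(\cotx)$ is an isomorphism.
\end{lem}
\pf A closed ball with one boundary point removed is the disjoint union of the half-open chords ending at that point. Thus
$(u,t)\mapsto(1-t)u+t\,v(\pi(u))$ is a homeomorphism of $U\times[0,1)$ onto $\bix\setminus v(\ix)$, and it carries
$U\times(0,1)$ onto the open ball bundle. So \eqref{ball} contains the extension
\[
0\to\cotx\to C_0(U\times[0,1))\to C_0(U)\to0,
\]
whose connecting map is $\delta j_*$ by naturality. The middle algebra is contractible. \cqd

Recall that K-theory is split exact: if $s:E\to F$ and $q:F\to E$ are $*$-homomorphisms with $qs=\mathrm{id}$, then $s$ and
the inclusion of $\ker q$ induce an isomorphism
\begin{equation}\label{split}
K_i(E)\oplus K_i(\ker q)\simeq K_i(F).
\end{equation}
In particular, $K_*(\ker q)=0$ if and only if $s_*$ is onto, {\em a condition in which $q$ does not appear}.

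\begin{thm}\label{kth}
For $i=0,1$, the map
\[
K_i(C(X))\oplus K_i(C_0(U))\to K_i(\ac/\kc),\qquad(\alpha,\beta)\mapsto m_*\alpha+\iota_*j_*\beta,
\]
is an isomorphism. Hence $K_i(\ac/\kc)\simeq K_i(C(X))\oplus K_{1-i}(\cotx)$.
\end{thm}
\pf Define $e:\Sigma\to C(X)$ by $e(a)=\sigma(a)\circ v$, and let $J=\ker e$. Then $em=\mathrm{id}$ and $J\cap I=C_0(U)$. By
\eqref{split} and the six-term sequence, the first claim follows once we know that $K_*(J/C_0(U))=0$.

We have $m(C_0(\ix))\subset I$, $e(I)\subset C_0(\ix)$ and $\lambda(I)=0$. So $m$, $e$ and $\lambda$ induce homomorphisms
\[
\bar m:C(\bx)\to\Sigma/I\qquad\text{and}\qquad\bar e,\bar\lambda:\Sigma/I\to C(\bx),
\]
and both $\bar e$ and $\bar\lambda$ are left inverses of $\bar m$. By Theorem~\ref{symb} and Lemma~\ref{toep},
$\ker\bar\lambda\simeq C(Y,\wc_0)$ has no K-theory. By the remark after \eqref{split}, neither has $\ker\bar e$.

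Finally, $\ker\bar e$ is the image of $J$, that is, $J/C_0(U)$. Indeed, if $e(a)\in C_0(\ix)$, then $a-m(e(a))$ lies in $J$
and is congruent to $a$ modulo $I$. This proves the first claim, and Lemma~\ref{chord} gives the second. \cqd

The exact sequences of \cite{MNS} and \cite{MSS} can be read off from this decomposition.

\begin{cor}\label{nat}
There is a unique homomorphism $p:K_i(\ac/\kc)\to K_{1-i}(\cotx)$ with $pm_*=0$ and $p\iota_*=\delta$; in particular, $p$
does not depend on $v$. The sequences
\begin{gather*}
0\to K_i(C(X))\xrightarrow{m_*}K_i(\ac/\kc)\xrightarrow{p}K_{1-i}(\cotx)\to0,\\
0\to\ker r_*\oplus K_{1-i}(\cotx)\to K_i(\ac/\kc)\xrightarrow{\lambda_*}\mathrm{Im}\,r_*\to0
\end{gather*}
are exact, and the first one splits. Here $r_*:K_i(C(X))\to K_i(C(\bx))$.
\end{cor}
\pf Theorem~\ref{kth} forces $p(m_*\alpha+\iota_*j_*\beta)=\delta j_*\beta$. With this definition the first sequence is split
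exact, by Lemma~\ref{chord}. The second is exact because $\lambda m=r$ and $\lambda\iota=0$.

It remains to check that $p\iota_*=\delta$. Apply \eqref{split} to the pullback $\pi^*:C_0(\ix)\to\cosx$ and to evaluation
along $v$. This shows that $K_i(\cosx)$ is the sum of the images of $j_*$ and $(\pi^*)_*$. On the first, the identity holds by
definition. On the second, both sides vanish, because $\iota\pi^*$ is a restriction of $m$ and $\pi^*$ factors through
$C_0(\bix)$. \cqd

\section{The K-groups of $\ac$}\label{ind}

We recall what is needed from \cite{AS}. The topological index $\chi:K_0(C_0(T^*M))\to\z$ is compatible with open inclusions
of manifolds, and is an isomorphism for $M=\re^n$. It is therefore onto for $M=\ix$. The index of an elliptic operator on a
closed manifold is $\chi$ of the difference class of its principal symbol. For an invertible matrix function $u$ on the
cosphere bundle, this class is $\delta[u]$; that is the usual description of the connecting map in topological K-theory
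(\cite{K}, II.3).

\begin{pro}\label{index}
The Fredholm index $K_1(\ac/\kc)\to\z$ equals $\chi\circ p$.
\end{pro}
\pf By Theorem~\ref{kth}, it is enough to compare the two maps on the images of $m_*$ and $\iota_*$. A class in $K_1(C(X))$ is
represented by a smooth invertible matrix function, and multiplication by it is an invertible operator. So both maps vanish
on the image of $m_*$.

A class in $K_1(\cosx)$ is represented by a smooth invertible matrix function $u$ with $u-1$ compactly supported in $\six$.
Choose a matrix $P$ of pseudodifferential operators with principal symbol $u-1$ and kernel compactly supported in
$\ix\times\ix$. Then $(1+P_+)\oplus1$ represents $\iota_*[u]$. It has the same index as the elliptic operator $1+P$ on
$\Omega$, which is the identity on $L^2(\Omega\setminus X)$. That index is $\chi(\delta[u])=\chi(p\iota_*[u])$. \cqd

\begin{cor}\label{ka}
$K_0(\ac)\simeq K_0(C(X))\oplus K_1(\cotx)$ and $K_1(\ac)\simeq K_1(C(X))\oplus\ker\chi$.
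\end{cor}
\pf The six-term sequence of $\kc\subset\ac$ reads
\[
0\to K_1(\ac)\to K_1(\ac/\kc)\xrightarrow{\chi\circ p}\z\to K_0(\ac)\to K_0(\ac/\kc)\to0,
\]
and $\chi\circ p$ is onto. Now use Corollary~\ref{nat}. \cqd

The algebra $\as$ has the same K-groups, since it is dense in $\ac$ and closed under holomorphic functional calculus
(\cite{S}, Corollary 4.11).

{\footnotesize
\medskip
2020 Mathematics Subject Classification: 58J40, 46L80 (58J32, 19K56).
}

\end{document}
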